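\documentclass[reqno, 10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm, enumitem}

\def\N{{\mathbb N}}
\def\E{{\mathbb E}}
\def\e{\varepsilon}
\def\AA{{\mathcal A}}
\def\BB{{\mathcal B}}
\def\SS{{\mathcal S}}
\def\Om{\Omega}
\def\om{\omega}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator*{\essinf}{ess-inf}
\DeclareMathOperator*{\esssup}{ess-sup}

\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]

\title[Duality of non-separably valued Orlicz spaces]{A Short Proof of the Duality Theorem for Non-Separably Valued Orlicz Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
T.~Ruf represented the dual of the Orlicz space generated by an even convex integrand $\varphi \colon \Om \times X \to [0, \infty]$ on an arbitrary Banach space $X$. We give a short proof of this theorem under the same hypotheses, including its refinements when $X'$ has the Radon-Nikodym property. We turn the norm bound of a functional into a pointwise Young inequality for its scalar densities and read off the representing function from it. Neither measurable selections nor the dual of any Bochner-Lebesgue space are needed for this. We also give short proofs of the accompanying interchange criterion between infimum and integral and of the formulas for conjugates and subdifferentials.
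\end{abstract}

\maketitle

\section{Introduction}

We consider the Orlicz space $L_\varphi(\mu)$ of strongly measurable functions with values in a Banach space $X$, where the generating integrand $\varphi(\om, x)$ may be infinite and is subject to no uniformity in $\om$. For a measure without atoms of infinite measure, the main result of T.~Ruf \cite[Thms.~6.3, 6.4]{Ruf} states that
\begin{equation} \label{eq. main}
	L_\varphi(\mu)^* = A_{\varphi^*}(\mu) \oplus D_{\varphi^*}(\mu) \oplus F_{\varphi^*}(\mu); \qquad A_{\varphi^*}(\mu) = V_{\varphi^*}(\mu).
\end{equation}
The summands are the absolutely continuous, the diffuse and the purely finitely additive functionals. The substance lies in the second identity: each absolutely continuous functional is integration against weak* measurable functions, even if $X$ is not separable and $X'$ lacks the Radon-Nikodym property.

The subject goes back to A.~Kozek \cite{Kozek} and E.~Giner \cite{Giner}, who treated separable $X'$. The proof of the general case in \cite{Ruf} first shows, by means of normal integrands and hyperspace measurability, that $L_\varphi$ lies between $L_\infty$ and $L_1$ after a small set is removed. It then imports the dual of $L_\infty(\mu; X)$ from \cite[Ch.~VIII]{CV} and matches it with (\ref{eq. main}) through the direct sum decomposition and the interchange criterion
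\begin{equation} \label{eq. interchange}
	\inf_{u} \int f(\om, u(\om)) \, d\mu = \int \essinf_{W \text{ separable}} \, \inf_{x \in W} f(\om, x) \, d\mu.
\end{equation}
Finally, it returns to $L_\varphi$ by a reverse H\"older inequality, approximation from below and patching. The thesis \cite{Thesis} follows the same strategy, and we know of no other proof in this generality.

Our argument bypasses these steps. Let $\ell$ be absolutely continuous with $\|\ell\| \le 1$ and let $Tu$ be the density of the scalar measure $E \mapsto \ell(u\chi_E)$. The functions $Tu - \varphi(u)$ are closed under maxima and have integral at most one, so they have an integrable majorant $g$. Hence
\begin{equation} \label{eq. Young}
	|Tu| \le t^{-1} \left[ g + \varphi(tu) \right] \quad \text{a.e., for each } t > 0.
\end{equation}
Small $t$ shows that $T$ is pointwise bounded on constant functions, which yields $v$ with $Tx = \langle v, x \rangle$. Large $t$ shows that $T$ preserves a.e.\ convergence, whence $Tu = \langle v, u \rangle$ for all $u$. The value $t = 1$ gives the estimate that identifies $V_{\varphi^*}$ with $L_{\varphi^*}$ under the additional hypotheses of \cite{Ruf}. Beyond elementary integration theory, we use the scalar Radon-Nikodym theorem and a linear choice of representatives in scalar $L_\infty$. The latter is classical, and we include its proof.

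The ingredients have precedents. The set functions $E \mapsto \ell(u\chi_E)$ are due to Giner and are basic in \cite{Ruf}. Pasting functions to obtain a directed family is a standard device for integral functionals, cf.\ \cite{HU, Levin}, and inequalities with an integrable error term are familiar from the inclusion theorems for Musielak-Orlicz spaces \cite[\S 8]{Musielak}. Lifting a dominated operator is the classical way to the dual of $L_p(\mu; X)$ \cite{IT}. For the description of that dual by local operators, see \cite[App.~A]{GLP}. Our contribution is to prove (\ref{eq. Young}) before a representing function is known, and to let it replace the structure theory of $L_\varphi(\mu)$.

We also prove (\ref{eq. interchange}), the other principal result of \cite{Ruf}. Here we keep the classical plan of selecting and pasting, cf.\ \cite[Thm.~14.60]{RW} and \cite{Ruf}, but reduce it to a single estimate on a set of finite measure. One addendum to (\ref{eq. interchange}) in \cite{Ruf} needs an extra hypothesis, as we show by an example.
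\medskip

\emph{An open question}: as is usual for non-separable $X$, we understand weak* measurability with respect to the completed measure. The definition in \cite{Ruf} does not name the $\sigma$-algebra, and completion does not change $L_\varphi(\mu)$. The distinction is immaterial if $\mu$ is complete, if $X$ is separable, or if $X'$ has the Radon-Nikodym property. We do not know whether it is so in general. This is a lifting problem for incomplete measures, see the comment after Theorem~\ref{thm. main}.
\medskip

\emph{Structure of the paper}: \S\ref{sec. interchange} treats essential suprema and the interchange criterion. \S\ref{sec. Orlicz} collects the few facts on $L_\varphi(\mu)$ that we need. In \S\ref{sec. duality} we prove the two halves of (\ref{eq. main}) as Theorems \ref{thm. decomposition} and \ref{thm. main} and then compute conjugates and subdifferentials. Theorems \ref{thm. interchange}, \ref{thm. decomposition} and \ref{thm. main} are proved independently of one another. The appendix constructs the linear choice of representatives. No result of \cite{Ruf} is used.
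\medskip

\emph{Remark on notation}: we follow the terminology of \cite{Ruf}. $(\Om, \AA, \mu)$ is a measure space with completed $\sigma$-algebra $\AA_\mu$, and $X$ is a real Banach space with dual $X'$. An atom is a set $A$ of positive measure whose measurable subsets have measure $0$ or $\mu(A)$. We write $\AA_f$ and $\AA_\sigma$ for the sets of finite and of $\sigma$-finite measure, and $\AA_{a\sigma}$ for the countable unions of such sets and atoms. For $\Sigma \in \AA_\sigma$ we fix an integrable function $p_\Sigma > 0$ on $\Sigma$. A map into a metric space $M$ is strongly measurable if it is a pointwise limit of simple functions, or equivalently, measurable with separable range. $\SS(M)$ denotes the non-empty closed separable subsets of $M$. For an integrand $f$ we abbreviate $f(\cdot, u(\cdot))$ to $f(u)$ and set $I_f(u) = \int f(u) \, d\mu$.

A property holds \emph{integrally} if it holds on every $A \in \AA_{a\sigma}$, and i.a.e.\ means integrally almost everywhere. Integrals are \emph{exhausting}: $\int h \, d\mu = \sup_{A \in \AA_{a\sigma}} \int_A h \, d\mu$ for $h \ge 0$, and $\int h = \int h^+ - \int h^-$ with $\infty - \infty = \infty$. Here $h$ may also be a \emph{compatible family} of $\AA_\mu$-measurable functions $h_A$, one on each $A \in \AA_{a\sigma}$, that agree a.e.\ on overlaps. If $\int |h| \, d\mu < \infty$, the supremum is attained at some $A$ and $h$ vanishes i.a.e.\ off $A$. We then identify $h$ with an element of $L_1(\mu)$. In particular, it vanishes off a $\sigma$-finite set and on atoms of infinite measure.

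\section{Essential suprema and the interchange criterion} \label{sec. interchange}

We recall the standard argument that produces essential suprema and then prove (\ref{eq. interchange}). The measure $\mu$ is arbitrary. Of this section, only Lemma \ref{lem. lattice} and its consequence enter the proof of (\ref{eq. main}).

\begin{lemma} \label{lem. lattice}
	Let $\emptyset \ne H \subset L_1(\mu)$ be closed under finite maxima and let $c = \sup_{h \in H} \int h \, d\mu$ be finite. Then some sequence in $H$ increases to a function $g \in L_1(\mu)$ with $\int g \, d\mu = c$ and $h \le g$ a.e.\ for each $h \in H$.
\end{lemma}

\begin{proof}
	Choose an increasing sequence $h_n \in H$ with $\int h_n \, d\mu \to c$ and let $g$ be its limit. For $h \in H$, monotone convergence gives $\int \max\{h, g\} = \lim_n \int \max\{h, h_n\} \le c = \int g$.
\end{proof}

Consequently, every family of measurable functions $h_i \colon \Sigma \to [-\infty, \infty]$ on $\Sigma \in \AA_\sigma$ has an essential supremum, which is the supremum of a countable subfamily: apply the lemma to the finite maxima of the functions $p_\Sigma \arctan h_i$. The same holds for infima.

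\begin{definition}
	An integrand $f \colon \Om \times M \to [-\infty, \infty]$ is \emph{integrally separably measurable} if it is $\AA \otimes \BB(W)$-measurable on $A \times W$ for all $A \in \AA_{a\sigma}$ and $W \in \SS(M)$. A set $R$ of maps $\Om \to M$ is \emph{almost decomposable} if, given $u \in R$, $F \in \AA_f$, a bounded strongly measurable $w \colon F \to M$ and $\e > 0$, there is a measurable $G \subset F$ with $\mu(F \setminus G) < \e$ such that replacing $u$ by $w$ on $G$ gives an element of $R$.
\end{definition}

We use the measurable projection and selection theorems \cite[Thms.~III.22, III.23]{CV} in the following form. If $\Sigma \in \AA_\sigma$, $W$ is Polish and $\Gamma \subset \Sigma \times W$ belongs to $\AA \otimes \BB(W)$, then the projection of $\Gamma$ to $\Sigma$ belongs to $\AA_\mu$. If it is almost all of $\Sigma$, there is a measurable $w \colon \Sigma \to W$ with $(\om, w(\om)) \in \Gamma$ a.e.

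\begin{theorem}[{cf.\ \cite[Thm.~2.1]{Ruf}}] \label{thm. interchange}
	Let $M$ be complete, $R$ an almost decomposable set of integrally strongly measurable maps $\Om \to M$, and $f$ an integrally separably measurable integrand. Set $m_W = \inf_{x \in W} f(\cdot, x)$ for $W \in \SS(M)$. Suppose that each $m_W$ is non-negative a.e.\ on each atom of infinite measure and that $I_f(u_0) < \infty$ for some $u_0 \in R$. Then $m = \essinf_W m_W$ exists and is attained on every set in $\AA_{a\sigma}$, and
	$$
	\inf_{u \in R} I_f(u) = \int m \, d\mu.
	$$
	If this value is not $-\infty$, then $m \in L_1(\mu)$, and $u \in R$ is a minimizer iff $f(u) = m$ i.a.e. If moreover $u_0$ has separable range, then $m = m_W$ i.a.e.\ for a single $W$.
\end{theorem}

\begin{proof}
	On a $\sigma$-finite set, each $m_W$ is $\AA_\mu$-measurable by the projection theorem, and $m = \inf_n m_{W_n}$ for some sequence $W_n$. Thus $m = m_W$ a.e.\ there whenever $W \supset \bigcup_n W_n$. On an atom $A$ of infinite measure we have $0 \le m_W \le f(u_0)^+ = 0$ a.e.\ whenever $W \supset u_0(A)$, so $m = f(u_0) = 0$ there. Hence, on each set in $\AA_{a\sigma}$, we have $m = m_W$ a.e.\ for all sufficiently large $W$. In particular, $m$ is a compatible family and $m \le f(u)$ i.a.e.\ for $u \in R$. Therefore $\int m \, d\mu \le c := \inf_R I_f$, and we may assume $c > -\infty$. Then $f(u_0)$ is integrable.

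	Let $F \in \AA_f$ and let $s$ be a bounded measurable function with $0 < s < f(u_0) - m$ a.e.\ on $F$. Choose $W$ with $m = m_W$ a.e.\ on $F$. The selection theorem gives a measurable $w \colon F \to W$ with $f(w) < f(u_0) - s$ a.e. As $w$ is bounded off a set of small measure, we may replace $u_0$ by $w$ on a set $G \subset F$ with $\mu(F \setminus G)$ arbitrarily small without leaving $R$. This gives $c \le I_f(u_0) - \int_G s \, d\mu$, hence $\int_F s \, d\mu \le I_f(u_0) - c$. Atoms of infinite measure contribute nothing, so the supremum over $F$ and $s$ yields
	$$
	\int \left[ f(u_0) - m \right] d\mu \le I_f(u_0) - c.
	$$
	Thus $m$ is integrable with $\int m \, d\mu = c$. Since $m \le f(u)$, this also characterizes the minimizers. Finally, let $m$ and $f(u_0)$ vanish i.a.e.\ off $\Sigma \in \AA_\sigma$. If $u_0$ has separable range, take $W \supset u_0(\Om)$ with $m = m_W$ a.e.\ on $\Sigma$. Off $\Sigma$ we have $0 = m \le m_W \le f(u_0) = 0$ i.a.e.
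\end{proof}

We compare this with the statement in \cite{Ruf}. We use only closed sets $W$, which are cofinal among the separable ones, so that $m_W$ is measurable. We write i.a.e.\ for a.e.\ because changing $f$ on an integrally null set affects no integral. For measurable sets the two notions agree, since a set of positive measure is an atom or contains a set of finite positive measure.

The proviso on the range of $u_0$ holds automatically if $R$ consists of strongly measurable functions. It is missing in \cite{Ruf} but cannot be dropped. Indeed, let $\Om = M$ be uncountable with the counting measure and the discrete metric $d$, let $R$ consist of all maps, and let $f = d$. Then the identity is a minimizer and $m = 0$, whereas $m_W = 1$ off the countable set $W$. For recent interchange rules with a Souslin range space, see \cite{BC}.

\section{Orlicz spaces} \label{sec. Orlicz}

This section contains all that we need to know about $L_\varphi(\mu)$.

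\begin{definition}
	An \emph{Orlicz integrand} is an integrally separably measurable $\varphi \colon \Om \times X \to [0, \infty]$ such that, for a.e.\ $\om$, the function $\varphi(\om, \cdot)$ is even, convex and lower semicontinuous, tends to $0$ as $x \to 0$ and tends to $\infty$ as $\|x\| \to \infty$. The space $L_\varphi(\mu)$ consists of the strongly measurable $u \colon \Om \to X$ for which
	$$
	\|u\|_\varphi = \inf \left\{ \alpha > 0 \mid I_\varphi(u / \alpha) \le 1 \right\}
	$$
	is finite, modulo the kernel of this seminorm.
\end{definition}

Since $\varphi$ is convex and vanishes at the origin, we have
\begin{equation} \label{eq. modular}
	\|u\chi_E\|_\varphi \le \|u\|_\varphi \le 1 + I_\varphi(u); \qquad \|u\|_\varphi < 1 \implies I_\varphi(u) < 1 \implies \|u\|_\varphi \le 1.
\end{equation}
Functions defined on a measurable subset of $\Om$ are extended by zero.

\begin{lemma} \label{lem. local}
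	Let $\Sigma \in \AA_\sigma$ and let $u \colon \Sigma \to X$ be strongly measurable. Up to null sets, $\Sigma$ is the union of an increasing sequence of measurable sets $E_k$ with $u\chi_{E_k} \in L_\varphi(\mu)$.
\end{lemma}

\begin{proof}
	Since $\varphi(u/k) \downarrow 0$ a.e., we may take $E_k = \{ \varphi(u/k) \le p_\Sigma \}$.
\end{proof}

\section{Duality theory} \label{sec. duality}

We first decompose the dual space and then represent its absolutely continuous component. The dual always carries the operator norm $\| \cdot \|$.

\subsection{Decomposition of functionals}

A bounded finitely additive set function $\nu$ on $\AA$ is \emph{absolutely continuous} if it is $\sigma$-additive, vanishes on $\mu$-null sets and is concentrated on a set in $\AA_\sigma$. It is \emph{diffuse} if it is $\sigma$-additive and vanishes on $\AA_f$, hence on $\AA_\sigma$. It is \emph{purely finitely additive} if $|\nu|$ dominates no non-zero positive measure. For $\ell \in L_\varphi(\mu)^*$ and $u \in L_\varphi(\mu)$ we set
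$$
\nu_{\ell, u}(E) = \ell(u\chi_E).
$$
This set function is additive and vanishes on null sets. By (\ref{eq. modular}), its variation is at most $2\|\ell\| \|u\|_\varphi$.

\begin{definition}
	The functional $\ell$ belongs to $A_{\varphi^*}(\mu)$, $D_{\varphi^*}(\mu)$ or $F_{\varphi^*}(\mu)$ if all $\nu_{\ell, u}$ are absolutely continuous, diffuse or purely finitely additive, respectively.
\end{definition}

We use the Yosida-Hewitt theorem \cite[Thms.~1.19, 1.24]{YH}. The bounded finitely additive set functions on $\AA$ are the direct sum of the subspaces of $\sigma$-additive and of purely finitely additive ones. For $\lambda$ in the first subspace, $\pi$ in the second and $\e > 0$, there is $E \in \AA$ with
\begin{equation} \label{eq. YH}
	|\lambda|(E) < \e; \qquad |\pi|(\Om \setminus E) = 0.
\end{equation}
In particular, $|\lambda| \le |\lambda + \pi|$.

\begin{theorem}[{cf.\ \cite[Thm.~6.3]{Ruf}}] \label{thm. decomposition}
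	Let $\mu$ be arbitrary. Each $\ell \in L_\varphi(\mu)^*$ is uniquely a sum $\ell_a + \ell_d + \ell_f$ of elements of $A_{\varphi^*}(\mu)$, $D_{\varphi^*}(\mu)$ and $F_{\varphi^*}(\mu)$, and
	$$
	\|\ell\| = \|\ell_a\| + \|\ell_d\| + \|\ell_f\|.
	$$
	Moreover, if $f$ is integrally separably measurable and $u_1, u_2, u_3 \in L_\varphi(\mu)$ have $f(u_i) \in L_1(\mu)$, then there are $w_n \in L_\varphi(\mu)$ with
	\begin{equation} \label{eq. glue}
		I_f(w_n) \to I_f(u_1); \qquad \ell(w_n) \to \ell_a(u_1) + \ell_d(u_2) + \ell_f(u_3).
	\end{equation}
\end{theorem}

\begin{proof}
	Split $\nu = \nu_{\ell, u}$ as $\lambda + \nu^f$ by the Yosida-Hewitt theorem. Choose $\Sigma \in \AA_\sigma$ maximizing $|\lambda|(\Sigma)$. The restrictions $\nu^a$ and $\nu^d$ of $\lambda$ to $\Sigma$ and $\Om \setminus \Sigma$ are absolutely continuous and diffuse, respectively. The three classes of set functions are vector spaces, are stable under restriction to measurable sets, and have direct sum. So the components of $\nu$ depend linearly on $\nu$ and commute with restrictions. Hence $\ell_i(u) = \nu_{\ell, u}^i(\Om)$, for $i = a, d, f$, defines bounded linear functionals with $\nu_{\ell_i, u} = \nu_{\ell, u}^i$. This proves existence, and uniqueness follows from that for set functions.

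	Ad (\ref{eq. glue}): choose $\Sigma \in \AA_\sigma$ on which $\nu_{\ell_a, u_i}$ and $f(u_i)$ are concentrated for $i = 1, 2$. Then $z = u_1\chi_\Sigma + u_2\chi_{\Om \setminus \Sigma}$ satisfies $\ell_a(z) = \ell_a(u_1)$, $\ell_d(z) = \ell_d(u_2)$ and $f(z) = f(u_1)$ i.a.e. Set $y = u_3 - z$ and take $E_n$ from (\ref{eq. YH}) for
	$$
	\lambda = |\nu_{\ell_a + \ell_d, y}| + |f(u_3) - f(z)| \, \mu; \qquad \pi = \nu_{\ell_f, y}; \qquad \e = 1/n.
	$$
	Passing from $z$ to $w_n = z + y\chi_{E_n}$ changes $I_f$ and $\ell_a + \ell_d$ by less than $1/n$, while $\ell_f(w_n) = \ell_f(z) + \ell_f(y) = \ell_f(u_3)$.

	Finally, take $f = \varphi$ and $\|u_i\|_\varphi < 1$. By (\ref{eq. modular}) and (\ref{eq. glue}), eventually $\|w_n\|_\varphi \le 1$, so $\|\ell\| \ge \ell_a(u_1) + \ell_d(u_2) + \ell_f(u_3)$. This gives the norm identity.
\end{proof}

The construction of the components is Giner's, as adapted in \cite{Ruf}. Pasting on a small set that carries the singular part is an argument of Rockafellar \cite{Rockafellar}. The only economy here is that (\ref{eq. glue}) serves both for the norm identity and for Corollary \ref{cor. conjugate}.

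\subsection{Representation of functionals}

From now on $\mu$ has no atom of infinite measure, so that $\AA_{a\sigma} = \AA_\sigma$. A \emph{linear weak* integrand} is a family $v$ of maps $v_\Sigma \colon \Sigma \to X'$, $\Sigma \in \AA_\sigma$, such that for each $x \in X$ the functions $\langle v_\Sigma, x \rangle$ are $\AA_\mu$-measurable and compatible. For strongly measurable $u$, approximation by simple functions shows that $\langle v, u \rangle$ is again a compatible family. The space $V_{\varphi^*}(\mu)$ consists of those $v$ for which
$$
\sup_{\|u\|_\varphi \le 1} \int \langle v, u \rangle \, d\mu
$$
is finite, modulo the kernel of this seminorm. Let $\varphi^*(\om, \cdot)$ be the convex conjugate of $\varphi(\om, \cdot)$. The integrand $\varphi$ is \emph{dualizable i.a.e.}\ for $w \colon \Om \to X'$ if, on each $\Sigma \in \AA_\sigma$, there is $W \in \SS(X)$ with
\begin{equation} \label{eq. dualizable}
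	\varphi^*(w) = \sup_{x \in W} \left[ \langle w, x \rangle - \varphi(x) \right] \quad \text{a.e.}
\end{equation}

We begin with the Young inequality announced in the introduction.

\begin{proposition} \label{prop. Young}
	Let $\ell \in A_{\varphi^*}(\mu)$ with $\|\ell\| \le 1$. To every strongly measurable $u \colon \Om \to X$ one can assign a compatible family $Tu$ of real functions so that, up to equality i.a.e., $T$ is linear, $T(u\chi_E) = \chi_E Tu$ for $E \in \AA$, and $\ell(u) = \int Tu \, d\mu$ for $u \in L_\varphi(\mu)$. Moreover, there is $g \in L_1(\mu)$ with $g \ge 0$ and $\int g \, d\mu \le 1$ such that (\ref{eq. Young}) holds on each $\Sigma \in \AA_\sigma$ for all strongly measurable $u$.
\end{proposition}

\begin{proof}
	For $u \in L_\varphi(\mu)$ let $Tu \in L_1(\mu)$ be the Radon-Nikodym density of $\nu_{\ell, u}$. Then $\ell(u) = \int Tu \, d\mu$. By uniqueness of densities, $T$ is linear and $T(u\chi_E) = \chi_E Tu$. The set
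	$$
	H = \left\{ Tu - \varphi(u) \mid I_\varphi(u) < \infty \right\} \subset L_1(\mu)
	$$
	contains $0$ and is closed under maxima: if $h_1, h_2$ come from $u_1, u_2$ and $E = \{h_1 \ge h_2\}$, then $\max\{h_1, h_2\}$ comes from $u_1\chi_E + u_2\chi_{\Om \setminus E}$. Its elements have integral $\ell(u) - I_\varphi(u) \le 1$ by (\ref{eq. modular}). Let $g$ be the majorant of $H$ from Lemma \ref{lem. lattice}.

	Now let $u$ be merely strongly measurable. If $u\chi_E$ and $u\chi_{E'}$ belong to $L_\varphi(\mu)$, then on $E \cap E'$ their images both equal $T(u\chi_{E \cap E'})$. By Lemma \ref{lem. local}, the rule
	$$
	Tu = T(u\chi_E) \text{ on } E \quad \text{whenever } u\chi_E \in L_\varphi(\mu)
	$$
	therefore defines $Tu$ a.e.\ on each $\Sigma \in \AA_\sigma$, independently of $\Sigma$. This extension is still linear and commutes with indicators. For $E = \Sigma \cap \{\varphi(u) \le k p_\Sigma\}$ we have $I_\varphi(u\chi_E) < \infty$, so $Tu \le g + \varphi(u)$ a.e.\ on $E$. These sets cover $\Sigma \cap \{\varphi(u) < \infty\}$ as $k$ runs through $\N$, so the inequality holds a.e.\ on $\Sigma$. Applying it to $\pm tu$ gives (\ref{eq. Young}).
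\end{proof}

\begin{theorem}[{\cite[Thm.~6.4]{Ruf}}] \label{thm. main}
	Let $\varphi$ be an Orlicz integrand on an arbitrary Banach space $X$ and let $\mu$ have no atom of infinite measure.
	\begin{enumerate}[label = \textnormal{\alph*)}]
		\item Assigning to $v$ the functional $\ell_v(u) = \int \langle v, u \rangle \, d\mu$ is an isometric isomorphism of $V_{\varphi^*}(\mu)$ onto $A_{\varphi^*}(\mu)$.
		\item If $X'$ has the Radon-Nikodym property with respect to the restriction of $\mu$ to each set of finite measure, then every element of $V_{\varphi^*}(\mu)$ has a representative with all $v_\Sigma$ strongly measurable.
		\item Suppose in addition that $\varphi^*$ is an Orlicz integrand,\footnote{This is a standing assumption in \cite{Ruf} wherever $L_{\varphi^*}(\mu)$ occurs.} that $\varphi$ is dualizable i.a.e.\ for each element of $L_{\varphi^*}(\mu)$, and that the minimum of $\varphi^*$ at the origin is strict off some $\Sigma_0 \in \AA_\sigma$. Then $w \mapsto \ell_w$ is an isomorphism of $L_{\varphi^*}(\mu)$ onto $A_{\varphi^*}(\mu)$ with $\|w\|_{\varphi^*} \le \|\ell_w\| \le 2\|w\|_{\varphi^*}$.
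	\end{enumerate}
\end{theorem}

\begin{proof}
	Ad a): let $v \in V_{\varphi^*}(\mu)$ and $u \in L_\varphi(\mu)$. Both $\langle v, u \rangle$ and $\langle v, -u \rangle$ have integral less than $\infty$, so $\langle v, u \rangle \in L_1(\mu)$. It is a density of $\nu_{\ell_v, u}$, whence $\ell_v \in A_{\varphi^*}(\mu)$. The assignment is isometric by definition.

	For surjectivity, let $\ell \in A_{\varphi^*}(\mu)$ with $\|\ell\| \le 1$, take $T$ and $g$ from Proposition \ref{prop. Young} and fix $\Sigma \in \AA_\sigma$. Regard each $x \in X$ as a constant function. For a suitable sequence $x_n$ in the unit ball we have, on $\Sigma$,
	$$
	h := 1 + \esssup_{\|x\| \le 1} |Tx| = 1 + \sup_n |Tx_n|.
	$$
	By (\ref{eq. Young}), off a single null set, $|Tx_n| \le k \left[ g + \varphi(x_n / k) \right]$ for all $n, k \in \N$. For a.e.\ $\om$ there is $k$ such that $\varphi(\om, x) \le 1$ whenever $\|x\| \le 1/k$, and then $h(\om) \le 1 + k[g(\om) + 1]$. So we may take $h$ finite everywhere. The linear map $x \mapsto Tx / h$ is a contraction of $X$ into $L_\infty(\Sigma)$. With $\rho$ from Lemma \ref{lem. lifting}, the formula
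	$$
	\langle v_\Sigma(\om), x \rangle = h(\om) \, \rho(Tx / h)(\om)
	$$
	defines $v_\Sigma(\om) \in X'$ for every $\om \in \Sigma$, and
	\begin{equation} \label{eq. constants}
		\langle v_\Sigma, x \rangle = Tx \quad \text{a.e.\ on } \Sigma, \text{ for each } x \in X.
	\end{equation}

	Any family $v$ satisfying (\ref{eq. constants}) is a linear weak* integrand, and we claim that it represents $\ell$. The identity $\langle v_\Sigma, u \rangle = Tu$ holds for simple $u$, since $T$ is linear and commutes with indicators. If simple functions $u_n$ converge pointwise to $u$, then (\ref{eq. Young}) gives
	$$
	\limsup_n |Tu - Tu_n| \le k^{-1} \Big[ g + \lim_n \varphi\big( k(u - u_n) \big) \Big] = g / k \quad \text{a.e.\ on } \Sigma
	$$
	for each $k \in \N$. Hence the identity holds for all strongly measurable $u$. For $u \in L_\varphi(\mu)$ we obtain $\int \langle v, u \rangle \, d\mu = \int Tu \, d\mu = \ell(u)$. Thus $v \in V_{\varphi^*}(\mu)$ and $\ell = \ell_v$.

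	Ad b): partition $\Sigma$ into countably many sets $F \in \AA_f$ on which $h$ is bounded. On each of them, $\langle \tau(E), x \rangle = \int_E Tx \, d\mu$ defines an additive $X'$-valued set function with $\|\tau(E)\| \le \mu(E) \sup_F h$. It is thus a $\mu$-continuous vector measure of bounded variation and has a Bochner density. Together, these densities form a strongly measurable $v_\Sigma$ satisfying (\ref{eq. constants}).

	Ad c): we claim that every strongly measurable $v_\Sigma$ with (\ref{eq. constants}) satisfies
	\begin{equation} \label{eq. conjugate bound}
		\varphi^*(v_\Sigma) \le g \quad \text{a.e.\ on } \Sigma.
	\end{equation}
	By Lemma \ref{lem. local} for $\varphi^*$, it suffices to check this on a set $E \subset \Sigma$ with $w = v_\Sigma\chi_E \in L_{\varphi^*}(\mu)$. There (\ref{eq. dualizable}) holds, and we may enlarge $W$ to a separable linear subspace. The supremum does not change if $W$ is replaced by a countable dense subset $Q$. Indeed, if $x \in W$, $0 < t < 1$ and $q_n \in Q$ tend to $tx$, then
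	$$
	\varphi(q_n) \le t\varphi(x) + (1 - t) \, \varphi\Big( \frac{q_n - tx}{1 - t} \Big) \to t\varphi(x),
	$$
	so the supremum over $Q$ is at least $t[\langle w, x \rangle - \varphi(x)]$, and we let $t \uparrow 1$. For each $q \in Q$ we have $\langle w, q \rangle - \varphi(q) = Tq - \varphi(q) \le g$ a.e.\ on $E$. This proves (\ref{eq. conjugate bound}).

	Enlarge $\Sigma_0$ so that $g$ vanishes off it, and take $v$ from b). By (\ref{eq. conjugate bound}) and strictness, each $v_\Sigma$ vanishes a.e.\ off $\Sigma_0$. So $\ell$ is represented by the single function $v_{\Sigma_0}$, which belongs to $L_{\varphi^*}(\mu)$ by (\ref{eq. conjugate bound}). Conversely, let $w \in L_{\varphi^*}(\mu)$. The inequality $|\langle w, u \rangle| \le \varphi^*(w) + \varphi(u)$ and homogeneity give $w \in V_{\varphi^*}(\mu)$ and $\|\ell_w\| \le 2\|w\|_{\varphi^*}$. If $\|\ell_w\| \le 1$, then the operator belonging to $\ell_w$ is $Tu = \langle w, u \rangle$, so (\ref{eq. conjugate bound}) gives $I_{\varphi^*}(w) \le 1$. By homogeneity, $\|w\|_{\varphi^*} \le \|\ell_w\|$.
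\end{proof}

Lemma \ref{lem. lifting} is not needed in the situation of b). In general, a statement of its kind is part of the theorem. Let $\mu$ be finite, $X = L_\infty(\mu)$ and $\varphi(x) = \|x\|$. A function $v$ representing the functional determined by $x\chi_E \mapsto \int_E x \, d\mu$ selects from each class $x$ the representative $\langle v, x \rangle$, whose value at each point is linear and continuous in $x$.

We close with the conjugate and subdifferential formulas of \cite[Thm.~6.6]{Ruf}. Set $\dom I_f = \{u \in L_\varphi(\mu) \mid I_f(u) < \infty\}$ and $s(\ell) = \sup_{u \in \dom I_f} \ell(u)$.

\begin{corollary} \label{cor. conjugate}
	Let $f \colon \Om \times X \to (-\infty, \infty]$ be integrally separably measurable with $\dom I_f \ne \emptyset$. Let $\ell \in L_\varphi(\mu)^*$ and let $v \in V_{\varphi^*}(\mu)$ represent $\ell_a$. Then
	$$
	I_f^*(\ell) = \int \esssup_{W \in \SS(X)} \sup_{x \in W} \left[ \langle v, x \rangle - f(x) \right] d\mu + s(\ell_d) + s(\ell_f).
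	$$
	If $I_f(u)$ is finite, then $\ell \in \partial I_f(u)$ iff $\ell_d(u) = s(\ell_d)$, $\ell_f(u) = s(\ell_f)$ and, for each closed separable subspace $W$ containing the range of $u$, the restriction $v(\om)|_W$ is i.a.e.\ a subgradient of $f(\om, \cdot)|_W$ at $u(\om)$.
\end{corollary}

\begin{proof}
	We have $I_f^*(\ell) = I_f^*(\ell_a) + s(\ell_d) + s(\ell_f)$. Indeed, both sides are $\infty$ if $I_f$ takes the value $-\infty$. Otherwise, $\le$ is clear and $\ge$ follows from (\ref{eq. glue}).

	To compute $I_f^*(\ell_a)$, apply Theorem \ref{thm. interchange} to the integrand $f - \langle v, \cdot \rangle$ on $L_\varphi(\mu)$, which is almost decomposable by Lemma \ref{lem. local}. This integrand is given separately on each $\Sigma \in \AA_\sigma$. However, the proof of the theorem uses only its restrictions to sets $\Sigma \times W$ with $W$ separable, and up to null subsets of $\Sigma$ these are jointly measurable and agree on overlaps.

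	Finally, $I_f(u) + I_f^*(\ell) - \ell(u)$ is the sum of the three non-negative terms $I_f(u) + I_f^*(\ell_a) - \ell_a(u)$, $s(\ell_d) - \ell_d(u)$ and $s(\ell_f) - \ell_f(u)$. The first vanishes iff $u$ minimizes $I_f - \ell_a$. By Theorem \ref{thm. interchange}, this means that $f(u) - \langle v, u \rangle \le \inf_{x \in W} [f(x) - \langle v, x \rangle]$ i.a.e.\ for every $W$.
\end{proof}

\appendix

\section{Linear liftings}

We prove the weak form of the lifting theorem that was used above. The argument is the classical one of Maharam \cite{Maharam} and A.\ and C.\ Ionescu Tulcea \cite{IT}. It is short because we do not need multiplicativity.

\begin{lemma} \label{lem. lifting}
	For $\Sigma \in \AA_\sigma$ there is a linear map $\rho$ from $L_\infty(\Sigma)$ to the real functions on $\Sigma$ such that $\rho h = h$ a.e.\ and $|\rho h(\om)| \le \|h\|_\infty$ for every $\om \in \Sigma$.
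\end{lemma}

\begin{proof}
	If $\Sigma$ is null, take $\rho = 0$. Otherwise, pass to an equivalent probability measure on $\Sigma$. Consider the pairs $(\BB, \rho)$ of a sub-$\sigma$-algebra $\BB$ and a map $\rho$ with the required properties on $L_\infty(\BB)$, ordered by extension. The trivial $\sigma$-algebra gives such a pair.

	Every chain has an upper bound. If each countable part of it is bounded within the chain, take the union. It is a $\sigma$-algebra, and each function measurable for it is measurable for one member. Otherwise, the chain has an increasing cofinal sequence $(\BB_n, \rho_n)$. Let $\BB$ be generated by the $\BB_n$, fix a free ultrafilter $\mathcal U$ on $\N$ and set
	$$
	\rho h(\om) = \lim_{n \to \mathcal U} \rho_n \big( \E[h \mid \BB_n] \big)(\om), \quad h \in L_\infty(\BB).
	$$
	This map is linear, obeys the bound and extends each $\rho_n$. By the martingale convergence theorem, $\E[h \mid \BB_n] \to h$ a.e., so $\rho h = h$ a.e.

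	By Zorn's lemma there is a maximal pair $(\BB, \rho)$. For measurable $C \subset \Sigma$, set
	$$
	P_C h = \frac{\E[h\chi_C \mid \BB]}{\E[\chi_C \mid \BB]}
	$$
	where the denominator is positive, and $P_C h = \E[h \mid \BB]$ elsewhere. This is a contractive linear projection of $L_\infty(\Sigma)$ onto $L_\infty(\BB)$. Each $h \in L_\infty(\sigma(\BB, C))$ has the form $a\chi_C + b\chi_{\Sigma \setminus C}$ with $a, b \in L_\infty(\BB)$. As the denominator is positive a.e.\ on $C$, we have $P_C h = a = h$ a.e.\ on $C$, and likewise for $\Sigma \setminus C$. Hence
	$$
	h \mapsto \chi_C \, \rho(P_C h) + \chi_{\Sigma \setminus C} \, \rho(P_{\Sigma \setminus C} h)
	$$
	extends $\rho$ to $L_\infty(\sigma(\BB, C))$ and has the required properties. By maximality, $C \in \BB$.
\end{proof}

\end{document}
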